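# Multiple use p-values from a small, selected calibration set

Claude

*Autonomous unpublished manuscript*

**Abstract:** Let a test statistic be fitted to training data containing $N$ observations from a given class. We seek p-values and prediction regions whose error rate, given the training data, is at most $\alpha$ with probability $1-\delta$, for every distribution and every fitting algorithm. Holding out $r$ observations achieves this with accuracy $r^{-1/2}$, while known methods of higher accuracy rely on assumptions such as stability. We show that accuracy $1/r$ is possible if the calibration observations are drawn from those which cross-validation finds easy. The guarantee needs no assumptions, and with $r$ of order $\sqrt N$ it matches Chernoff's bound for $N$ independent calibration observations. If the algorithm has leave-one-out stability $\beta$, the ideal region is reproduced with an error of order $N^{-1/2}+\beta^{1/2}$. Both $1/r$ and $\beta^{1/2}$ are optimal among black-box rules. The same idea gives an exact identity for cross-validation, and assumption-free confidence intervals of the same order for the error rate of any classifier.

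## 1. Introduction

Let $X\in\mathcal X$ be a feature vector with unobserved label $Y\in\{1,\ldots,L\}$, and let $P_\theta:=\mathcal L(X\mid Y=\theta)$. The training data $\mathcal D$ consist of independent observations, $N_\theta$ of them from $P_\theta$. Auxiliary random choices are counted as part of $\mathcal D$.

Dümbgen, Igl and Munk [13] proposed to report a p-value $\pi_\theta(X,\mathcal D)$ for each class, and thus a prediction region $\widehat{\mathcal Y}_\alpha=\{\theta:\pi_\theta>\alpha\}$. They distinguished two kinds of validity. *Single use* validity means

$$\mathbb P\bigl(\theta\notin\widehat{\mathcal Y}_\alpha(X,\mathcal D)\mid Y=\theta\bigr)\le\alpha. \tag{1.1}$$

*Multiple use* validity concerns the error rate among many future observations classified with the same training data. Its finite sample form is

$$\mathbb P\Bigl(\mathbb P\bigl(\theta\notin\widehat{\mathcal Y}_\alpha(X,\mathcal D)\mid Y=\theta,\mathcal D\bigr)>\alpha\Bigr)\le\delta. \tag{1.2}$$

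Their permutation p-values, a form of conformal prediction [25], satisfy (1.1) for any test statistic. They obtained an asymptotic version of (1.2) for statistics that converge, and showed that $\delta=0$ excludes all useful procedures.

Later work leaves a choice between validity and efficient use of the data.

- One may hold out $r$ observations for calibration [26, 24, 3]. Then (1.2) holds for any algorithm, but the level must be lowered by an amount of order $r^{-1/2}$.
- Full conformal prediction and the jackknife+ [2] use all observations for both fitting and calibration. Bian and Barber [5] showed that both can violate (1.2) severely. Their guarantee for cross-validated regions has level $2\alpha$ and a remainder governed by the fold size. The recent rolling method [11] also has level $2\alpha$ in general.
- Approximate versions of (1.2) hold for stable algorithms [23, 19, 11]. But black-box tests cannot verify stability from a single sample of the size used for training [16].

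The situation is similar for the error rate of a fitted classifier. If deleting one of $n$ observations changes a prediction with probability $\beta$, then the leave-one-out estimate is accurate to order $n^{-1/2}+\beta^{1/2}$ [21, 12]. Confidence intervals based on it require knowledge of $\beta$ or asymptotic stability conditions [8, 4].

We show that this choice is unnecessary. Validity can hold for all algorithms, with stability affecting only the size of the region or interval. The device is to *select* the calibration observations: we draw them at random from the observations that look easy, refit without them, and take their largest score as the threshold. The bias caused by the selection can be bounded exactly, and it is paid for by using the maximum in place of a quantile. To our knowledge, this gives the first black-box procedures that are valid without assumptions and attain the cross-validation rate under average leave-one-out stability.

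The remaining sections are arranged as follows. Section 2 treats prediction regions and p-values. Section 3 treats cross-validated error rates, such as the measures of separability in [13]. Section 4 shows that the rates of Section 2 cannot be improved. In particular, no modification of full conformal prediction or the jackknife+ that uses only the same fits can be both valid for multiple use and consistent. Section 5 comments on computation, and Section 6 contains the proofs.

Several ingredients have predecessors. Union bounds over hold-out sets underlie sample compression [20], and randomized versions appear in [17, 6]. Holding out observations that do not affect the fit is a proof technique for stable compression schemes [9]; see also [10]. There stability is a hypothesis, whereas here the selection is part of the procedure and the algorithm is arbitrary. Martingale arguments along nested subsamples were used in [7, 1].

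## 2. Selected calibration sets

Fix a class $\theta$. Write $N:=N_\theta$, $P:=P_\theta$ and $[N]:=\{1,\ldots,N\}$, and let $X_1,\ldots,X_N$ be the observations from this class. For $S\subset[N]$, let $T_S:\mathcal X\to\mathbb R$ be the test statistic fitted to $(X_i)_{i\in S}$ and the data from the other classes. It treats the $X_i$ symmetrically, and large values speak against $\theta$. We put $T:=T_{[N]}$.

We construct the set $\widehat A$ of all $x$ with $\theta\in\widehat{\mathcal Y}_\alpha(x,\mathcal D)$. Thus (1.2) reads $\mathbb P(P(\widehat A^c)>\alpha)\le\delta$. Replacing $X$ with $(X,Y)$ gives the corresponding results for regression.

### 2.1. Validity

Let $k\ge0$ and $r\ge1$ be integers with $k+r\le N$.

1. Choose a set $G\subset[N]$ of $N-k$ indices in any data-dependent way. The *default choice* omits the $k$ indices with the largest cross-validated scores $T_{[N]\setminus\{i\}}(X_i)$.
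2. Draw $H$ uniformly from the $r$-element subsets of $G$, and put $S:=[N]\setminus H$. The $k$ difficult observations therefore remain in the training set.
3. Define
$$\widehat t:=\max_{i\in H}T_S(X_i),\qquad \widehat A:=\{x:T_S(x)\le\widehat t\}.$$

**Theorem 2.1.** *For every distribution, statistic and choice of $G$,*

$$\mathbb P\bigl(P(\widehat A^c)>u\bigr)\le(1-u)^r\binom Nr\Big/\binom{N-k}r,\qquad 0<u<1. \tag{2.1}$$

*(a) Condition (1.2) holds whenever*

$$k\le(N-r)\bigl(\alpha-r^{-1}\log(1/\delta)\bigr). \tag{2.2}$$

*If moreover $\delta\le1/e$, then (1.1) holds too.*

*(b) If $k<\alpha N$ and $r=\lceil N-k/\alpha\rceil$, then*

$$\mathbb P\bigl(P(\widehat A^c)>\alpha\bigr)\le\exp\bigl(-N\,\mathrm{KL}(k/N,\alpha)\bigr),$$

*where $\mathrm{KL}(p,q):=p\log\frac pq+(1-p)\log\frac{1-p}{1-q}$.*

Part (b) is Chernoff's bound for a statistic fixed in advance and calibrated on all $N$ observations. For given $\delta$, it is attained with $r\approx\sqrt{2N\log(1/\delta)(1-\alpha)/\alpha}$.

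**Example 2.1.** Let $N=10\,000$, $\alpha=0.1$ and $\delta=0.05$. Part (b) allows $k=927$ and $r=730$. For a continuous statistic that is unaffected by refitting, the default choice has mean error rate $0.094$. Ordinary splitting with 730 calibration observations and the same guarantee reaches only about $0.082$. By the normal approximation, it needs more than 6000 of them to reach $0.094$.

### 2.2. Efficiency

Our benchmark is the ideal p-value of the statistic fitted to all the data,

$$\pi^o(x):=P\{z:T(z)\ge T(x)\}.$$

It could be computed only if $P$ were known. If $T$ is the weighted likelihood ratio, then $\pi^o$ is the optimal p-value of [13].

Let $\mu:=P+Q$, where $Q$ is any distribution under which the size of $\widehat A$ is to be measured. If $Q=\mathcal L(X)$, then $Q(\widehat A)$ is the contribution of $\theta$ to the mean size of $\widehat{\mathcal Y}_\alpha$. Define

$$d(T',T''):=\sup_{t}\mu\bigl(\{T'>t\}\,\triangle\,\{T''>t\}\bigr),$$

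$$\beta:=\max_{N-\sqrt N\le j<N}\mathbb E\,d(T_{[j+1]},T_{[j]}),\qquad \varepsilon:=(\beta+1/N)^{1/2}.$$

Thus $\beta$ measures the *average* effect of deleting *one* observation.

For the efficiency statements we use the default choice of $G$. We also assume that each $T_S$ has a continuous distribution under $P$, which can be arranged by random tie-breaking. The letter $C$ denotes universal constants.

**Theorem 2.2.** *Let $\alpha\le1/2$, and let $k$ be the largest integer satisfying (2.2). If it is negative, put $\widehat A:=\mathcal X$. Then, with probability at least $1-C(r\varepsilon)^2$,*

$$\mu\Bigl(\widehat A\setminus\Bigl\{\pi^o\ge\alpha-\frac{5+\log(1/\delta)}r\Bigr\}\Bigr)\le\frac1r.$$

Taking $r$ to be a small multiple of $1/\varepsilon$ gives an error of order $\varepsilon$ with probability as close to one as desired. A wrong choice of $r$ cannot affect validity. For ordinary splitting, the corresponding error bound is $r^{-1/2}+r\beta$, which is of order at least $\beta^{1/3}$.

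**Example 2.2.** Let $T_S(x)$ be minus the number of observations from class $\theta$ among the $\kappa$ nearest neighbors of $x$, with all ties broken at random. A given one of $j$ observations from class $\theta$ is among these neighbors with probability at most $\kappa/j$. Hence $\beta\le2\kappa/(N-\sqrt N)$, in any metric space and for any distributions.

**Example 2.3.** Suppose that one deletion changes the statistic by at most $\gamma$, uniformly in $x$, and that each $T_S$ has a density bounded by $M$ under $P$ and $Q$. Then $\beta\le4M\gamma$. For regularized kernel methods with a fixed penalty, $\gamma=O(1/N)$ under standard conditions [8]. The error is then of order $N^{-1/2}$, compared with the bound $N^{-1/3}$ for ordinary splitting.

### 2.3. P-values without tuning

We now treat all levels at once and remove the choice of $r$. Let $N\ge16$, and set aside $m:=\lceil\sqrt N\rceil$ further observations from class $\theta$. Put $c:=\log(2N/\delta)$.

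Consider all pairs $(r,k)$ in which $r\le\sqrt N/4$ is a power of two and $k=\lfloor lN/r\rfloor$ for an integer $0\le l\le r/2$. There are fewer than $\sqrt N$ such pairs. For each of them, compute $S$ and $\widehat t=\widehat t(r,k)$ as above. Let $V(r,k)$ be the fraction of the $m$ further observations at which $T_S\le\widehat t<T$. Define

$$b(r,k):=\frac k{N-r}+\frac cr+2V(r,k)+\frac{2c}m,$$

$$\pi(x):=\min\Bigl(\{1\}\cup\bigl\{b(r,k):T(x)>\widehat t(r,k)\bigr\}\Bigr).$$

**Theorem 2.3.** *For every distribution and statistic,*

$$\mathbb P\bigl(P\{\pi\le\alpha\}\le\alpha\ \text{ for all }\alpha\in(0,1)\bigr)\ge1-\delta.$$

*Under the conditions of Section 2.2, for each $\alpha\le1/2$ and each $r$ as above,*

$$\mathbb P\bigl(\{\pi^o<\alpha-12c/r\}\subset\{\pi\le\alpha\}\bigr)\ge1-C(r\varepsilon)^2.$$

So these p-values are as powerful as the ideal ones, up to a shift of the level by $O_p(\varepsilon\log N)$. They require no knowledge of $\beta$, and only $\lceil\sqrt N\rceil$ observations are withheld from the fit. We do not know whether the logarithm is necessary.

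## 3. Confidence bounds from cross-validation

Let $Z_1,\ldots,Z_n,Z$ be independent and identically distributed. Let $\ell(S,z)\in[0,1]$ be the loss at $z$ of a procedure fitted symmetrically to $(Z_i)_{i\in S}$, and let $R(S)$ be its mean over $z=Z$.

One example is the misclassification loss. In another, the $Z_i$ are the observations from class $b$, and $\ell$ indicates whether $\theta\in\widehat{\mathcal Y}_\alpha$. Then $R([n])$ is the inclusion probability $\mathcal I_\alpha(b,\theta\mid\mathcal D)$ of [13].

### 3.1. An exact identity

Fix $r<n$ and a nonzero $\lambda<1$. Starting from $S_0:=[n]$, do the following for $j=1,\ldots,r$.

1. Compute the leave-one-out losses $\ell(S_{j-1}\setminus\{i\},Z_i)$, $i\in S_{j-1}$, and their mean $\widehat R_j$.
2. Choose $I_j=i$ with probability proportional to $1-\lambda\ell(S_{j-1}\setminus\{i\},Z_i)$.
3. Put $S_j:=S_{j-1}\setminus\{I_j\}$ and $R_j:=R(S_j)$.

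**Theorem 3.1.** *For every distribution and procedure,*

$$\mathbb E\prod_{j=1}^r\frac{1-\lambda\widehat R_j}{1-\lambda R_j}=1.$$

*Hence, with $\psi_\lambda(u):=-\lambda^{-1}\log(1-\lambda u)$ and probability at least $1-\delta$,*

$$\operatorname{sign}(\lambda)\,\frac1r\sum_{j=1}^r\bigl(\psi_\lambda(R_j)-\psi_\lambda(\widehat R_j)\bigr)\le\frac{\log(1/\delta)}{|\lambda|r}. \tag{3.1}$$

The right side of (3.1) is of order $1/r$ and contains no stability term. For $\lambda>0$ the function $\psi_\lambda$ is convex, so (3.1) bounds the risk of the rule that uses one of the $r$ fits at random. Progressive validation [7], which deletes observations uniformly, has a remainder of order $r^{-1/2}$.

### 3.2. The procedure fitted to all observations

Let $\rho(S,S',z)\in[0,1]$ be a pseudometric in the two fits that dominates $|\ell(S,z)-\ell(S',z)|$. For a classifier, take the indicator that the two predictions differ. Its evaluation needs no label, as exploited by Kääriäinen [14].

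Run the scheme twice, with $\lambda=1/2$ and $\lambda=-1/2$. For each run, let $V_\lambda$ be the mean of $\rho([n],S_j,z)$ over $j\le r$ and over $m$ further observations $z$. With $c:=\log(4/\delta)$, let $J$ be the interval of all $u\in[0,1]$ that satisfy, for both runs,

$$\operatorname{sign}(\lambda)\Bigl(\psi_\lambda(u)-\frac1r\sum_{j=1}^r\psi_\lambda(\widehat R_j)\Bigr)\le\frac{2c}r+4V_\lambda+\frac{4c}m.$$

In this section, with maxima over $n-\sqrt n\le j<n$, put

$$\beta:=\max_j\mathbb E\,\rho([j+1],[j],Z),\qquad \beta':=\max_j\mathbb E\bigl(\ell([j+1],Z)-\ell([j],Z)\bigr)^2\le\beta.$$

**Theorem 3.2.** *For every distribution and procedure, $\mathbb P(R([n])\in J)\ge1-\delta$. Moreover:*

*(a) In each run, $r^{-1}\sum_j|\widehat R_j-R_j|\le1/r$ with probability at least $1-Cr(\beta'+1/n)^{1/2}$.*

*(b) With probability at least $1-Cr(\beta+1/n)^{1/2}$, all points of $J$ lie within $15c(1/r+1/m)$ of $R([n])$.*

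Part (a) says that (3.1) is tight under mean-square stability alone. Part (b) gives the rate of [21, 12] for an interval whose coverage does not depend on stability.

To avoid tuning, take $m=\lceil\sqrt n\rceil$ and intersect the intervals for $r=\lfloor2^{-l}\sqrt n\rfloor\ge1$, $l=1,2,\ldots$, using error probabilities $\delta/(l(l+1))$. The result covers the error rate of *any* classifier fitted to all $n$ labeled observations, and it uses only $\lceil\sqrt n\rceil$ unlabeled ones in addition. Its length is $O_p(n^{-1/2})$ whenever $\beta=O(1/n)$.

## 4. Impossibility of better rates

We return to Section 2. Let $T_{S+x}$ be the statistic fitted with $(x,\theta)$ added to the data. A *black-box rule of depth $r$* decides whether $x\in\widehat A$ from the following information:

- an independent random seed;
- the values of $T_S$ and $T_{S+x}$ at $X_1,\ldots,X_N,x$, for all $S\subset[N]$ with $\#S\ge N-r$.

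Full conformal prediction, the p-values of [13] and the jackknife+ have depth at most one. The rule of Theorem 2.2 has depth $r$.

We call a rule *universally valid* if it satisfies (1.2) for all statistics and all distributions on $\mathcal X=[0,1]$. Its loss is

$$\Delta:=P\bigl(\widehat A\setminus\{\pi^o>\alpha\}\bigr).$$

Theorem 2.2 gives $\Delta\le(6+\log(1/\delta))/r$ with probability at least $1-C(r\varepsilon)^2$.

**Theorem 4.1.** *Let $0<\delta<1/2$, and consider a universally valid rule of depth $r$. Apply it to any statistic that ignores the training data and has a continuous distribution under $P$. Then, with probability at least $1/2$,*

$$\Delta\ge\alpha(1-\alpha)\bigl(1-(2\delta)^{1/(r+1)}\bigr).$$

For large $r$ the bound is about $\alpha(1-\alpha)\log(1/(2\delta))/r$. Thus accuracy $N^{-1/2}$ requires fits that omit at least of order $\sqrt N$ observations, even for a perfectly stable statistic. Rules of bounded depth are inconsistent. This extends the counterexamples of [5] from two particular methods to all rules using the same fits.

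**Theorem 4.2.** *Let $\delta\le1/5$. There exist $c_\alpha>0$ and $K_\alpha$ with the following property. For every $K\ge K_\alpha$, every $N$ and every universally valid rule of any depth, there is a statistic such that, with $P=Q$ uniform,*

$$\beta\le2/K\qquad\text{and}\qquad\mathbb P\bigl(\Delta\ge c_\alpha K^{-1/2}\bigr)\ge1/5.$$

Hence $\varepsilon$ is the optimal order of the loss over the class of statistics with stability $\beta\ge1/N$.

## 5. Computational aspects

None of our procedures refits at a new observation. Theorem 2.1 permits any $G$. One may therefore select with in-sample, out-of-bag or approximate leave-one-out scores, and then only one further fit is needed. Only efficiency depends on the quality of these scores.

The default choice costs $N$ fits. The p-values of Section 2.3 cost fewer than $\sqrt N$ additional fits besides $T$ itself. The scheme of Section 3 needs up to $nr$ fits, so it is best suited to procedures with update formulae such as those in [13, Section 4].

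One may draw several calibration sets and keep the best result, provided that $\delta$ is divided among the attempts. The constants in the efficiency statements have not been optimized.

## 6. Proofs

*Proof of Theorem 2.1.* For a fixed $r$-set $h\subset[N]$, let $B_h$ be the event that the region computed with $H=h$ has error rate greater than $u$. Condition on the data outside $h$, and let $F$ be the distribution function of $T_{[N]\setminus h}$ under $P$. The event $B_h$ requires $F(T_{[N]\setminus h}(X_i))<1-u$ for all $i\in h$. Hence $\mathbb P(B_h)\le(1-u)^r$. Given the data, $H=h$ has probability at most $1/\binom{N-k}r$. Summing over $h$ proves (2.1).

For (a), let $y:=r^{-1}\log(1/\delta)$, and note that $y\le\alpha$ by (2.2). The ratio of binomial coefficients satisfies

$$\Lambda:=\prod_{l=0}^{r-1}\Bigl(1-\frac k{N-l}\Bigr)^{-1}\le(1-\alpha+y)^{-r}.$$

Since $e^y\le1+y/(1-y)\le1+y/(1-\alpha)$, we obtain $\Lambda(1-\alpha)^r\le\delta$. If $\delta\le1/e$, then $\Lambda^{-1/r}\ge(1-\alpha)(1+1/r)$. Integrating (2.1) gives

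$$\mathbb E\,P(\widehat A^c)\le1-\Lambda^{-1/r}\frac r{r+1}\le\alpha.$$

For (b), let $f(j):=(1-\alpha)^j\binom Nj/\binom{N-k}j$ for $0\le j\le N-k$. The ratio $f(j+1)/f(j)$ is at most one if and only if $j\le N-k/\alpha$. So the stated $r$ minimizes $f$. As in [22], for all $t\ge0$,

$$f(r)(1+t)^{N-k}\le\sum_{j=0}^{N-k}f(j)\binom{N-k}jt^j\le\bigl(1+(1-\alpha)t\bigr)^N.$$

Optimizing over $t$ gives the claim. $\square$

The first part of the next lemma is a standard covariance bound; see [21, 15].

**Lemma 6.1.** *(a) In the setting of Section 3, let $p\ge2$ and $\xi_i:=\ell([p]\setminus\{i\},Z_i)-R([p]\setminus\{i\})$. Then*

$$\mathbb E\Bigl(\frac1p\sum_{i=1}^p\xi_i\Bigr)^2\le\frac1{4p}+\mathbb E\bigl(\ell([p-1],Z)-\ell([p-2],Z)\bigr)^2.$$

*(b) If $V$ is the mean of $m$ independent variables in $[0,1]$, each with expectation $v$, then $\mathbb P(v>2V+2c/m)\le e^{-c}$.*

*Proof.* For $i=1,2$, define $\xi_i'$ like $\xi_i$ but with training set $[p]\setminus\{1,2\}$. Integrating over $Z_1$ or $Z_2$ shows that $\xi_1'\xi_2$, $\xi_1\xi_2'$ and $\xi_1'\xi_2'$ have mean zero. Thus

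$$\mathbb E\xi_1\xi_2=\mathbb E(\xi_1-\xi_1')(\xi_2-\xi_2')\le\mathbb E(\xi_1-\xi_1')^2.$$

The right side is the mean conditional variance of the loss difference. Together with $\mathbb E\xi_1^2\le1/4$, this proves (a). Part (b) follows from Markov's inequality and $\mathbb Ee^{-mV}\le e^{-(1-1/e)mv}\le e^{-mv/2}$. $\square$

The main difficulty in Theorem 2.2 is that $\beta$ refers to independent samples, whereas $S$ is selected. The next lemma shows that the selected samples have bounded density with respect to independent ones, for as long as the deleted observations remain easy.

**Lemma 6.2.** *Assume the conditions of Section 2.2, and let $k\le N/2$ and $r\le\sqrt N/4$. There is an event $E$ with $\mathbb P(E^c)\le C(r\varepsilon)^2$ such that*

$$P\{T_S\ge\widehat t\}\ge k/N-3/r\ \text{ on }E,\qquad \mathbb E\bigl[d(T,T_S)1_E\bigr]\le Cr\beta.$$

*Proof.* For $S'\subset[N]$, let $\pi^o_{S'}$ be the ideal p-value of $T_{S'}$. Put

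$$a:=(k/N-3/r)^+,\qquad \ell(S',x):=1\{\pi^o_{S'}(x)<a\}.$$

This loss has mean $a$ under $P$. Moreover,

$$P\{\ell(S',\cdot)\ne\ell(S'',\cdot)\}\le2d(T_{S'},T_{S''}). \tag{6.1}$$

Indeed, $\{\ell(S',\cdot)=1\}$ agrees almost surely with a set $\{T_{S'}>q\}$. Replacing $T_{S'}$ with $T_{S''}$ changes this set by mass at most $d(T_{S'},T_{S''})$. Moving the threshold to restore the mass $a$ changes it by at most the same amount. The argument applies to any level in place of $a$.

Generate $H$ by drawing $I_1,\ldots,I_r$ from $G$ without replacement, and let $S_j:=[N]\setminus\{I_1,\ldots,I_j\}$. Define

$$E_j:=\{\ell(S_l,X_{I_i})=0\text{ for all }i\le l\le j\},$$

$$B_j:=N^{-1}\#\{i\in G\cap S_j:\ell(S_j\setminus\{i\},X_i)=1\}.$$

We take $E:=E_r$. On this event, $P\{T_S\ge\widehat t\}\ge a$.

*Step 1: $\mathbb EB_0\le3r\varepsilon^2$.* We may assume $a>0$. Put

$$U_i:=\pi^o_{[N]\setminus\{i\}}(X_i),\qquad U_i':=P\{T\ge T_{[N]\setminus\{i\}}(X_i)\},\qquad d_i:=d(T,T_{[N]\setminus\{i\}}).$$

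Then $|U_i-U_i'|\le d_i$. The $k$ indices outside $G$ have the smallest values of $U_i'$. Hence

$$NB_0\le\#\{i:d_i>1/r\}+\bigl(\#\{i:U_i'<a+1/r\}-k\bigr)^+,$$

and therefore

$$B_0\le2N^{-1}\#\{i:d_i>1/r\}+(F-k/N)^+,\qquad F:=N^{-1}\#\{i:U_i<a+2/r\}.$$

The variable $F$ has mean $k/N-1/r$. By Lemma 6.1 and (6.1), its variance is at most $1/(4N)+2\beta$. Since $(y-1/r)^+\le ry^2/4$ for all $y$,

$$\mathbb EB_0\le2r\beta+\frac r4\Bigl(\frac1{4N}+2\beta\Bigr)\le3r\varepsilon^2.$$

*Step 2: change of measure.* Let $\mathbb E^*$ denote expectation when the indices are drawn from $[N]$ instead of $G$. Fix $j<r$. Let $\Psi\ge0$ depend only on the data used for $T_{S_j}$, on $I_{j+1}$, and on at most one of $X_{I_1},\ldots,X_{I_j}$. We claim that

$$\mathbb E[\Psi1_{E_j}]\le C\,\mathbb E^*\Psi. \tag{6.2}$$

Given the data, the probability of any value of $(I_1,\ldots,I_{j+1})$ exceeds its probability under $\mathbb E^*$ by a factor of at most $\prod_{l=0}^j(1-k/(N-l))^{-1}$.

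Under $\mathbb E^*$, the observations $X_{I_1},\ldots,X_{I_j}$ have law $P$ and are independent of each other and of the remaining data. On $E_j$ they all satisfy $\ell(S_j,\cdot)=0$. Integrating out those that do not enter $\Psi$ produces at least $j-1$ factors $1-a$.

For $l\le r$ we have $k/(N-l)\le\min(8/15,\,a+4/r)$. Thus

$$\frac{1-a}{1-k/(N-l)}\le1+\frac9r.$$

The total factor is at most $(15/7)^2e^9$, which proves (6.2).

*Step 3: conclusion.* Consider the variables

$$d(T_{S_j},T_{S_{j+1}}),\qquad 1\{\ell(S_j,X_{I_i})\ne\ell(S_{j+1},X_{I_i})\}\quad(i\le j),$$

$$N^{-1}\#\{i\in S_{j+1}:\ell(S_j\setminus\{i\},X_i)\ne\ell(S_{j+1}\setminus\{i\},X_i)\}.$$

Each has $\mathbb E^*$-mean at most $2\beta$, by (6.1) and the definition of $\beta$. By (6.2), its expectation on $E_j$ is at most $C\beta$.

The third variable bounds $B_{j+1}-B_j$. By induction and Step 1,

$$\mathbb E[B_j1_{E_j}]\le\mathbb EB_0+Cj\beta\le Cr\varepsilon^2.$$

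On $E_j\setminus E_{j+1}$, either $I_{j+1}$ is one of the indices counted by $B_j$, or one of the $j$ variables of the second kind equals one. The first alternative has conditional probability $NB_j/(N-k-j)\le4B_j$. Hence $\mathbb P(E_j\setminus E_{j+1})\le Cr\varepsilon^2$, and summing over $j<r$ bounds $\mathbb P(E^c)$.

The bound for $d(T,T_S)$ follows by summing the first variable over $j$. $\square$

*Proof of Theorem 2.2.* We may assume $k\ge0$. We may also assume $r\le\sqrt N/4$, because otherwise $16(r\varepsilon)^2>1$. Then $k/N\ge\alpha-(1+\log(1/\delta))/r$.

By Lemma 6.2 and Markov's inequality, with probability at least $1-C(r\varepsilon)^2$ the event $E$ occurs and $d(T,T_S)\le1/r$. In that case

$$P\{T\ge\widehat t\}\ge k/N-4/r, \tag{6.3}$$

so $\pi^o\ge k/N-4/r$ on $\{T\le\widehat t\}$. Finally, $\mu(\widehat A\setminus\{T\le\widehat t\})\le d(T,T_S)\le1/r$. $\square$

*Proof of Theorem 2.3.* For each pair $(r,k)$,

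$$P\{T>\widehat t\}\le P\{T_S>\widehat t\}+P\{T_S\le\widehat t<T\}.$$

Theorem 2.1(a) bounds the first term by $k/(N-r)+c/r$. Lemma 6.1(b) bounds the second by $2V+2c/m$. Each bound fails with probability at most $e^{-c}$. Hence, with probability at least $1-\delta$, we have $P\{T>\widehat t(r,k)\}\le b(r,k)$ for all pairs.

The set $\{\pi\le\alpha\}$ is the union of the nested sets $\{T>\widehat t(r,k)\}$ with $b(r,k)\le\alpha$. It is therefore empty or equal to one of them. This proves the first claim.

For the second, we may assume $\alpha\ge6c/r$. Choose the grid value $k$ with $l=\lfloor r\alpha-6c\rfloor$, so that

$$\alpha-6c/r-2/r\le k/N\le\alpha-6c/r.$$

Given the other data, $V(r,k)$ has mean at most $d(T,T_S)$. By Lemma 6.2 and Markov's inequality, both (6.3) and $V(r,k)\le1/r$ hold with probability at least $1-C(r\varepsilon)^2$. Then

$$b(r,k)\le k/N+(3+3c)/r\le\alpha.$$

By (6.3), any $x$ with $\pi^o(x)<\alpha-12c/r$ has $T(x)>\widehat t(r,k)$. Hence $\pi(x)\le\alpha$. $\square$

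*Proof of Theorem 3.1.* Let $W_j$ be the product of the first $j$ factors, with $W_0:=1$. We show by induction that, for all symmetric functions $g\ge0$,

$$\mathbb E\bigl[W_j\,g(Z_{S_j})\bigr]=\mathbb E\,g(Z_1,\ldots,Z_{n-j}). \tag{6.4}$$

Given the data and $I_1,\ldots,I_{j-1}$, the mean of $(W_j/W_{j-1})g(Z_{S_j})$ equals

$$\frac1{n-j+1}\sum_{i\in S_{j-1}}\frac{1-\lambda\ell(S_{j-1}\setminus\{i\},Z_i)}{1-\lambda R(S_{j-1}\setminus\{i\})}\,g(Z_{S_{j-1}\setminus\{i\}}).$$

This is a symmetric function of $Z_{S_{j-1}}$. By the induction hypothesis, we may compute its weighted mean as for an independent sample. Integrating the $i$-th summand over $Z_i$ then turns the fraction into one. This proves (6.4).

Taking $g=1$ gives the identity. Markov's inequality gives (3.1). $\square$

*Proof of Theorem 3.2.* For $\lambda=\pm1/2$ we have $2/3\le\psi_\lambda'\le2$ on $[0,1]$. Let $v_\lambda$ be the mean of $V_\lambda$ over the further observations. Then

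$$\Bigl|\psi_\lambda(R([n]))-\frac1r\sum_j\psi_\lambda(R_j)\Bigr|\le2v_\lambda. \tag{6.5}$$

Coverage follows from (6.5), (3.1) and Lemma 6.1(b), the last two being applied to each run with error probability $\delta/4$.

For (a) and (b), we may assume $r\le\sqrt n/4$. Fix one run and put $D_j:=\sum_{l\le j}|\widehat R_l-R_l|$. Since $|\log W_j|\le D_j$, we have $W_{j-1}\ge1/e$ on $\{D_{j-1}\le1\}$. The deletion probabilities are at most twice the uniform ones. Hence (6.4) shows that every nonnegative function $\Psi$ of $Z_{S_{j-1}}$ and the deleted observation satisfies

$$\mathbb E\bigl[\Psi1\{D_{j-1}\le1\}\bigr]\le2e\,\mathbb E^*\Psi, \tag{6.6}$$

where $\mathbb E^*$ refers to uniform deletion.

Lemma 6.1(a), together with $\mathbb E|R([p])-R([p-1])|\le\sqrt{\beta'}$ for the sample sizes $p$ involved, gives

$$\mathbb E^*|\widehat R_j-R_j|\le3(\beta'+1/n)^{1/2}.$$

On $\{D_r>1\}$, the sum $\sum_j|\widehat R_j-R_j|1\{D_{j-1}\le1\}$ exceeds one. So (6.6) yields $\mathbb P(D_r>1)\le6er(\beta'+1/n)^{1/2}$, which proves (a).

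Next apply (6.6) to the mean of $\rho(S_{j-1},S_j,Z)$ over $Z$. By the triangle inequality,

$$\mathbb E[V_\lambda1\{D_r\le1\}]=\mathbb E[v_\lambda1\{D_r\le1\}]\le2er\beta.$$

Thus, with the probability stated in (b), both runs satisfy $D_r\le1$, $v_\lambda\le1/r$ and $V_\lambda\le1/r$. By (6.5), the mean of the $\psi_\lambda(\widehat R_j)$ is then within $4/r$ of $\psi_\lambda(R([n]))$. Every $u\in J$ therefore satisfies

$$|u-R([n])|\le\frac32\Bigl(\frac{8+2c}r+\frac{4c}m\Bigr)\le15c\Bigl(\frac1r+\frac1m\Bigr).\qquad\square$$

*Proof of Theorem 4.1.* Let $\nu$ be the law of the fixed statistic, and let $U\subset\mathbb R$ be an upper tail with $\nu(U)=\alpha$. When all fits coincide, the rule rejects $x$ if and only if its score lies in a set $B$ determined by the $N$ training scores and the seed. Hence $\Delta=\alpha-\nu(B\cap U)$.

Put $q:=(2\delta)^{-1/(r+1)}$. Let $\nu'$ have $\nu$-density $q/(1-\alpha+\alpha q)$ on $U$ and $1/(1-\alpha+\alpha q)$ elsewhere. Then $\Delta<\alpha(1-\alpha)(1-1/q)$ implies $\nu'(B)>\alpha$. It suffices to show that

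$$\mathbb P(\nu'(B)>\alpha)\le1/2 \tag{6.7}$$

when the training scores are independent with law $\nu$.

We construct an overfitting statistic that imitates the fixed one, using the Poisson representation of [18]. Let $P$ now be uniform on $M$ points. Let $h_1,h_2,\ldots$ be independent random functions on these points, with independent values of law $\nu'$. Let $\Gamma_1<\Gamma_2<\cdots$ be an independent unit Poisson process, and put $\omega:=d\nu/d\nu'$. Define $T_S$ to be the function $h_j$ with the smallest key

$$\Gamma_j\Big/\prod_{i\in S}\omega(h_j(X_i)).$$

The minimum exists because $\omega$ is bounded.

Condition on distinct values $X_1,\ldots,X_N$, and take $S=[N]$. By the mapping theorem, the keys form a unit Poisson process with independent marks $h_j$. Under the new mark distribution the values of a mark are independent, with law $\nu$ at the $X_i$ and law $\nu'$ elsewhere.

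The ratio of the two smallest keys is uniform on $(0,1)$ and independent of the winning function $h$. With probability $2\delta$ it is below $q^{-(r+1)}$. Adding or deleting one observation changes the ratio of any two keys by a factor of at most $q$. On this event, all fits available to the rule therefore equal $h$.

The error rate is then $M^{-1}\#\{x:h(x)\in B\}$, which equals $\nu'(B)+o_p(1)$ as $M\to\infty$. The $X_i$ are distinct with probability tending to one. Averaging (1.2) over the random construction and letting $M\to\infty$ gives $2\delta\,\mathbb P(\nu'(B)>\alpha)\le\delta$. This is (6.7). $\square$

*Proof of Theorem 4.2.* Divide $[0,1)$ into $K$ intervals of equal length. Let $\eta(j,l)$, $1\le j\le K$, $l\ge0$, be independent Bernoulli variables with mean $\alpha$.

At the observations used for a fit, give the statistic the value $-1$. At any other $x$ in cell $j$, give it the value

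$$\eta(j,l)+(Kx\bmod1),$$

where $l$ is the number of observations from cell $j$ used for the fit. One deletion affects only one cell, so $\beta\le2/K$.

Let $n_j$ be the number of $X_i$ in cell $j$, and put $\eta_j:=\eta(j,n_j)$ and $\bar\eta:=K^{-1}\sum_j\eta_j$. Let $\mathcal F$ be generated by the data, the seed, and all $\eta(j,l)$ with $l<n_j$. The $\eta_j$ are independent of each other and of $\mathcal F$.

For a new $x$ in cell $j$, every value available to the rule is determined by $\mathcal F$, $x$ and $\eta_j$. Let $v_j$ be the fraction of cell $j$ that belongs to $\widehat A$ if $\eta_j=1$. It is $\mathcal F$-measurable. With $W:=K^{-1}\sum_jv_j\eta_j$, we have

$$P(\widehat A^c)\ge\bar\eta-W,\qquad\text{and}\qquad\Delta\ge W\ \text{ if }\bar\eta\le\alpha.$$

Moreover, $\operatorname{Var}(W\mid\mathcal F)\le w/K$, where $w:=\mathbb E(W\mid\mathcal F)$.

By the central limit theorem, we may choose $c=c_\alpha>0$ with $\mathbb P(\bar\eta>\alpha+3c/\sqrt K)\to0.45$ as $K\to\infty$. Let $K$ be large.

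On $\{w\le2c/\sqrt K\}$, Chebyshev's inequality gives $W\le3c/\sqrt K$, except with conditional probability $2/(c\sqrt K)$. So the error rate exceeds $\alpha$ with conditional probability at least $0.4$. Since $\delta\le1/5$, validity forces $\mathbb P(w>2c/\sqrt K)\ge1/2$.

On $\{w>2c/\sqrt K\}$, we have $W\ge c/\sqrt K$, except with conditional probability $2/(c\sqrt K)$. Also $\mathbb P(\bar\eta\le\alpha)\to1/2$. Thus $\Delta\ge c/\sqrt K$ with conditional probability at least $0.4$, and with unconditional probability at least $1/5$.

This bound holds on average over the table $\eta$. Hence it holds for some fixed table. $\square$
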